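\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}^3}
\newcommand{\lp}[2]{\Vert #1 \Vert_{#2}}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\cBox}{\Box^{\mathbb{C}}}
\newcommand{\bL}{{\underline{L}}}
\newcommand{\bl}{{\underline{\ell}}}
\newcommand{\uD}{\underline{D}}
\newcommand{\uA}{\underline{A}}
\newcommand{\balpha}{\underline{\alpha}}
\newcommand{\sD}{{\,\slash\!\!\!\! D}}
\newcommand{\sJ}{{\,\slash\!\!\! J}}
\newcommand{\tp}{\tau_+}
\newcommand{\tm}{\tau_-}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\oF}{\overline{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\curl}{curl}
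\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A pointwise proof of stability for CSF]
{A Pointwise Proof of Global Stability for Charge--Scalar Fields on Minkowski Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lindblad and Sterbenz that the
charge-scalar field equations on $(3+1)$ dimensional Minkowski space are
globally stable for small data with non-zero charge. We keep their
regularity and their full range of weights, and obtain somewhat stronger
decay. The method is a single weighted $L^\infty$ estimate for the covariant
wave equation, applied to the field strengths contracted with polynomial
tensors. No energy estimates are used outside the local existence theory.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper concerns the decay of small solutions of the massless
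Charge--Scalar--Field (CSF), or Maxwell--Klein--Gordon, equations. Give
$\mathbb{R}\times\RR$ the metric $g=\mathrm{diag}(-1,1,1,1)$, and let
$D=\partial+iA$, with $A$ real, be a connection on the trivial complex line
bundle. Its curvature $F=dA$ satisfies $[D_\mu,D_\nu]=iF_{\mu\nu}$. The
equations for $D$ and a section $\phi$ are:
\begin{equation}\label{CSF}
 \partial^\nu F_{\mu\nu}=J_\mu:=\Im(\phi\,\overline{D_\mu\phi})\ ,\qquad
 \cBox\phi:=D^\mu D_\mu\phi=0\ .
\end{equation}
We write $\Box=\partial^\mu\partial_\mu$, and use $m$ for spatial indices.

The initial data consist of a connection $\uD=\nabla+i\uA$ on $\RR$, its
magnetic field $H=-\curl\uA$, and the values at $t=0$:
\[
 F_{0m}=E_m\ ,\qquad \phi=\phi_0\ ,\qquad D_t\phi=\dot\phi_0\ .
\]
They are \emph{admissible} if
$\Div E=J_0=\Im(\phi_0\overline{\dot\phi_0})$ and $\phi_0$ vanishes at
infinity. The \emph{charge} is $q=\int_{\RR}J_0\,dx$, and the Hodge
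decomposition of the electric field is $E=E^{df}+E^{cf}$, with
$E^{cf}=\nabla\Delta^{-1}J_0$. Setting $\jb{x}^2=1+|x|^2$, we measure the
data in the norms:
\[
 \lp{f}{H^{k,a}}^2=\sum_{|I|\leqslant k}\int_{\RR}\jb{x}^{2a+2|I|}\,|\uD^If|^2\,dx\ ,
\]
where $\uD$ is replaced by $\nabla$ for ordinary tensors such as $E$ and $H$.

To describe decay, let $r=|x|$, $u=t-r$, $v=t+r$, $\tm=\jb{u}$ and
$\tp=\jb{v}$. Let $L=\partial_t+\partial_r$, $\bL=\partial_t-\partial_r$, and
let $\{e_A\}_{A=1,2}$ be an orthonormal frame on the spheres of constant
$t,r$. The null components of a two-form are:
\[
 \alpha_A=F(L,e_A)\ ,\quad \balpha_A=F(\bL,e_A)\ ,\quad
 \rho=\tfrac12F(\bL,L)\ ,\quad \sigma=F(e_1,e_2)\ .
\]
The angular parts of $D\phi$ and $J$ are denoted by $\sD\phi$ and $\sJ$.

\medskip

Global existence for \eqref{CSF}, without decay, is due to Eardley--Moncrief
\cite{EM} and, for finite energy data, to Klainerman--Machedon \cite{KM}.
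Decay in the presence of charge was outlined by Shu \cite{Shu} and proved by
Lindblad--Sterbenz \cite{LS}. Their argument combines fractional Morawetz
estimates for $F$ and $\phi$, commutation with the Lorentz algebra, global
Sobolev inequalities on slices and cones, an $L^2(L^\infty)$ estimate, and a
family of bilinear space-time estimates. Bieri--Miao--Shahshahani \cite{BMS}
found a simpler energy proof. It uses seven commutations and weights at
least as strong as those of the conformal energy, so it covers neither the
regularity nor the slowly decaying data of \cite{LS}. Later work allows
large data. Yang \cite{Y} treats large Maxwell fields with $r$-weighted
energies, and Yang--Yu \cite{YY} treat large, rapidly decaying data. The
work closest to ours in method is that of Wei--Yang--Yu \cite{WYY}. They
combine the representation formula of \cite{EM,KR} with weighted energies on
backward cones, a conformal map, and an exterior stability theorem of the
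type proved in \cite{LS}. This handles large, slowly decaying data, with
weaker rates than \cite{LS} for several components.

All of these proofs of decay rest on weighted energies. We estimate the
fields directly from Kirchhoff's formula instead, as John \cite{J} and
Asakura \cite{A} did for $\Box\psi=|\psi|^p$. There are two obstacles to
doing so.

The first is the term $2iA^\mu\partial_\mu$ in $\cBox$, which costs a
derivative and, because of the charge, is of long range. Eardley and
Moncrief recover the derivative by using the Cronstr\"om gauge \cite{C}
centered at the point of evaluation. The first order term is then replaced
by a potential, built from integrals of $F$ and $J$ along null rays. Our
main observation is that \emph{the peeling estimates make this potential
$O(\tp^{-2})$, uniformly in the center}. Indeed, along any null ray the
slowly decaying component $\balpha$ is only integrated against $du$. A small
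potential of this size is harmless in John's estimate, and the Coulomb field
enters it only through the bound $|\rho|\lesssim\tp^{-2}$.

The second obstacle is that a scalar estimate does not distinguish the null
components. We therefore apply it to $F$ and $D\phi$ contracted with certain
polynomial tensors of degree at most two. These contractions solve wave
equations whose sources are algebraic in $(F,\phi,D\phi)$, and peeling is
read off from them by linear algebra. For $F$ this is a tensor form of
Penrose's spin lowering \cite{PR}; see \cite{ABJ} for a related reduction of
linear peeling to scalar waves. For $\phi$ it is one commutation with
conformal Killing fields, including the Morawetz field, which was used as a
commutator for \eqref{CSF} in \cite{YY}. We also borrow the subtraction of a
truncated Coulomb field from \cite{LS}, and the cancellation
\eqref{Shu_canc} from \cite{Shu,LS}.

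\medskip

\noindent The result is the following. Its second half is Theorem 1.1 of \cite{LS}.

\begin{thm}[Global stability of the CSF equations]\label{main_th}
Let $2\leqslant k$ be an integer, let $\frac12<s_0<\frac32$, and set
$\delta=s_0-\frac12$. There is a constant $\mathcal{E}>0$, depending only on
$s_0$, such that every admissible data set with:
\begin{equation}\label{small}
 \eps:=\lp{E^{df}}{H^{k,s_0}}+\lp{H}{H^{k,s_0}}
 +\lp{\uD\phi_0}{H^{k,s_0}}+\lp{\dot\phi_0}{H^{k,s_0}}\leqslant\mathcal{E}
\end{equation}
gives rise to a global solution of \eqref{CSF}, unique up to gauge. For
$0\leqslant t$ it satisfies:
\begin{equation}\label{decay}
\begin{aligned}
 |\alpha|+|\widetilde D_L\phi|&\lesssim\eps\,\tp^{-2-\delta}\ ,
 &|\balpha|+|D_\bL\phi|&\lesssim\eps\,\tp^{-1}\tm^{-1-\delta}\ ,\\
 |\rho-\overline\rho|+|\sigma|+|\sD\phi|&\lesssim\eps\,\tp^{-2}\tm^{-\delta}\ ,
 &|\phi|&\lesssim\eps\,\tp^{-1}\tm^{-\delta}\ .
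\end{aligned}
\end{equation}
Here $\overline\rho=\frac{q}{4\pi r^2}\chi(r-t)$, where $\chi$ is a fixed
smooth monotone function equal to $0$ on $(-\infty,1]$ and to $1$ on
$[2,\infty)$, and:
\[
 |\widetilde D_L\phi|=|\tfrac1rD_L(r\phi)|\,\mathbf{1}_{1<t<2r}
 +|D_L\phi|\,\mathbf{1}_{2r<t}\ .
\]
In particular, let $s_0=s+\gamma$ with $\frac12<s\leqslant1$ and $0<\gamma$,
and put $w_\gamma=\tm^{2\gamma}$ for $t<r$ and $w_\gamma=1$ otherwise. Then:
\begin{equation}\label{LS_decay}
\begin{aligned}
 |\alpha|+|\widetilde D_L\phi|&\lesssim\eps\,\tp^{-s-\frac32}\,w_\gamma^{-\frac12}\ ,\\
 |\balpha|+|D_\bL\phi|&\lesssim\eps\,\tp^{-1}\tm^{-s-\frac12}\,w_\gamma^{-\frac12}\ ,\\
 |\rho|&\lesssim|q|\,r^{-2}\,\mathbf{1}_{t+1<r}
   +\eps\,\tp^{-1-s}\tm^{-\frac12}\,w_\gamma^{-\frac12}\ ,\\
 |\sigma|+|\sD\phi|&\lesssim\eps\,\tp^{-1-s}\tm^{-\frac12}\,w_\gamma^{-\frac12}\ ,\\
 |\phi|&\lesssim\eps\,\tp^{-1}\tm^{-s+\frac12}\,w_\gamma^{-\frac12}\ .
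\end{aligned}
\end{equation}
\end{thm}

\begin{rem}\label{reduction_rem}
The bounds \eqref{decay} imply \eqref{LS_decay}, because
$w_\gamma^{1/2}\leqslant\tm^\gamma\leqslant\tp^\gamma$ and
$(\tm/\tp)^{1-s}\leqslant1$. They are stronger in that the extra decay
$\gamma$ is kept inside the light cone as well. It is enough to treat
$k=2$, and we do so from now on. A remark in \cite{LS} adds that higher
derivatives also peel when $2<k$. That is not part of their theorem, and we
do not address it.
\end{rem}

\begin{rem}
Some conventions are implicit in the printed statement in \cite{LS}. The
field $\phi_0$ must vanish at infinity, as $A=0$, $\phi=1$ shows. The weight
$w_\gamma$ equals $1$ in the interior, as in Section 3 there, and Gauss's law
forces the Coulomb term to be present for $t\leqslant1$ too. The condition
$s\leqslant1$ appears in \cite[Theorem 8.1]{LS} and in the restatement
\cite{CKL}, and it is necessary. To see this take $\phi=0$, $A_0=0$ and
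$(A_m)=\curl(0,0,f)$, where $f=r^{-1}(h(u)-h(v))$ and $h\in C_c^\infty$. This
solution has compactly supported data, and
$r^2|\sigma|=2|x_3\,\partial_rf|$ has a non-zero limit along some outgoing
rays.
\end{rem}

\subsection{An outline of the paper}
Section \ref{geom_sect} lists the identities we need. Section
\ref{lin_sect} proves the $L^\infty$ estimate for $\cBox$, which is the
analytic core of the paper. In Section \ref{peel_sect} we define the
bootstrap norm and show that it controls the null components. Section
\ref{err_sect} estimates the source terms and the data, and Section
\ref{exist_sect} concludes by continuity. An appendix proves four elementary
weighted inequalities on $\RR$. Besides textbook Sobolev and elliptic
estimates, we quote only the local theory of semilinear symmetric hyperbolic
systems. In particular we do not assume global existence.

Implicit constants depend only on $\delta\in(0,1)$, and $0\leqslant t$
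throughout.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geometric Preliminaries}\label{geom_sect}

\subsection{The Null Frame and Polynomial Contractions}
The operators $\Box$ and $\cBox$ always act on Cartesian components. A frame
index denotes a contraction made afterwards, so the null frame is never
differentiated. The Euclidean norm of a tensor is comparable to the sum of
the absolute values of its frame components. For a vector $X$ and covectors
$\xi,\eta$:
\begin{equation}\label{frame}
 X=\tfrac12X(v)L+\tfrac12X(u)\bL+X^Ae_A\ ,\qquad
 \xi^\mu\eta_\mu=-\tfrac12(\xi_L\eta_\bL+\xi_\bL\eta_L)+\xi_A\eta_A\ .
\end{equation}
We use the scaling and Morawetz fields:
\[
 S=x^\mu\partial_\mu=\tfrac12(vL+u\bL)\ ,\qquad
 K=(t^2+r^2)\partial_t+2tr\partial_r=\tfrac12(v^2L+u^2\bL)\ .
\]
As a one-form, $S$ has components $S_L=-u$, $S_\bL=-v$, $S_A=0$, and
$g(S,S)=-uv$. To any two-form $F$ we associate:
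\[
 P[F]=i_SF\ ,\qquad Q[F]=S\wedge F\ ,\qquad G[F]=g(S,S)F-2S\wedge P[F]\ ,
\]
where $(i_SF)_\nu=x^\mu F_{\mu\nu}$ and
$(S\wedge P)_{\mu\nu}=x_\mu P_\nu-x_\nu P_\mu$. The components of $P$ and
$Q$, and the one component of $G$ that we need, are:
\begin{equation}\label{F_comp}
\begin{gathered}
 P_L=u\rho\ ,\qquad P_\bL=-v\rho\ ,\qquad 2P_A=v\alpha_A+u\balpha_A\ ,\qquad
 G_{\bL A}=v^2\alpha_A\ ,\\
 Q(L,e_1,e_2)=-u\sigma\ ,\quad Q(\bL,e_1,e_2)=-v\sigma\ ,\quad
 Q(L,\bL,e_A)=v\alpha_A-u\balpha_A\ .
\end{gathered}
\end{equation}
The corresponding formulas for the scalar field are:
\begin{equation}\label{phi_comp}
\begin{gathered}
 2D_S\phi=vD_L\phi+uD_\bL\phi\ ,\qquad
 (S\wedge D\phi)_{L\bL}=vD_L\phi-uD_\bL\phi\ ,\\
 (S\wedge D\phi)_{\bL A}=-vD_A\phi\ ,\qquad
 2(D_K\phi+2t\phi)=vD_L(v\phi)+uD_\bL(u\phi)\ .
\end{gathered}
\end{equation}

\subsection{Wave Equations}

\begin{lem}[Contractions of a closed two-form]
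Let $dF=0$, and put $J_\mu=\partial^\nu F_{\mu\nu}$. Then:
\begin{equation}\label{PQG}
 \Box P=i_S\Box F-2J\ ,\qquad \Box Q=S\wedge\Box F\ ,\qquad
 \Box G=-uv\,\Box F-2S\wedge\Box P\ .
\end{equation}
\end{lem}

\begin{proof}[Proof of \eqref{PQG}]
The rule $\Box(x_\mu f)=x_\mu\Box f+2\partial_\mu f$ gives the first
identity. It also gives
$\Box(S\wedge\Omega)=S\wedge\Box\Omega+2d\Omega$ for any form $\Omega$, and
hence the second. By Cartan's formula,
$dP=\mathcal{L}_SF=x^\mu\partial_\mu F+2F$. Therefore:
\[
 \Box\big(g(S,S)F\big)=g(S,S)\Box F+4dP\ ,\qquad
 \Box(2S\wedge P)=2S\wedge\Box P+4dP\ .
\]
Subtracting yields the third identity.
\end{proof}

\begin{lem}[The differentiated field equations]
A smooth solution of \eqref{CSF} satisfies:
\begin{align}
 \Box F_{\mu\nu}&=-2\Im(D_\mu\phi\,\overline{D_\nu\phi})+|\phi|^2F_{\mu\nu}\ ,\label{boxF}\\
 Y_\mu:=\cBox D_\mu\phi&=2iF_{\nu\mu}D^\nu\phi-iJ_\mu\phi\ ,\label{boxD}\\
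 \cBox D_S\phi&=Y(S)\ ,\label{boxS}\\
 \cBox(S\wedge D\phi)&=S\wedge Y+2iF\phi\ ,\label{boxO}\\
 \cBox(D_K\phi+2t\phi)&=Y(K)-4ir\rho\,\phi\ .\label{boxK}
\end{align}
\end{lem}

\begin{proof}[Proof of \eqref{boxF}--\eqref{boxK}]
The divergence of the Bianchi identity reads $\Box F=-dJ$, and expanding
$dJ$ gives \eqref{boxF}. Commuting $D_\mu$ past the two derivatives in
$\cBox$ gives \eqref{boxD}. The other three follow from the rule:
\[
 \cBox(f\psi)=f\,\cBox\psi+2\,\partial^\nu f\,D_\nu\psi+(\Box f)\psi\ .
\]
For \eqref{boxS} and \eqref{boxO} the middle term is $2\cBox\phi=0$ and
$2[D_\mu,D_\nu]\phi$ respectively. For \eqref{boxK}, the term
$(\Box K^\mu)D_\mu\phi=4D_0\phi$ cancels $\cBox(2t\phi)=-4D_0\phi$, while:
\[
 2\,\partial^\nu K^\mu D_\nu D_\mu\phi
 =4t\,\cBox\phi-4x^m[D_0,D_m]\phi=-4ir\rho\,\phi\ .\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
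\section{$L^\infty$ Estimates for the Covariant Wave Equation}\label{lin_sect}

We work on the compact convex sets:
\[
 \cD=\cD(T,R)=\{0\leqslant t\leqslant T\ ,\ t+r\leqslant R\}\ ,\qquad T<R\ ,
\]
which contain the backward light cone, down to $t=0$, of each of their
points. Define two weights for solutions and one for sources:
\[
 W_0=\tp^{-1}\tm^{-\delta}\ ,\qquad W_1=\tp^{-\delta}\ ,\qquad
 N=\tp^{-3}\tm^{-\delta}+\tp^{-2-\delta}\tm^{-1-\delta}\ .
\]
The initial connection and all Cauchy data are understood to be given on the
whole of $\RR$. For $j=0,1$ we put:
\[
 \lp{\psi[0]}{j}=\lp{\psi(0)}{H^{2,s_0-1-j}}+\lp{D_t\psi(0)}{H^{1,s_0-j}}\ .
\]

\begin{prop}[Weighted $L^\infty$ estimate]\label{lin_prop}
Let $D$ be any smooth connection on $\cD$, with curvature $F$ and
$J_\mu=\partial^\nu F_{\mu\nu}$. Suppose that:
\begin{equation}\label{conn_hyp}
 |\alpha|+|\rho|+|\sigma|+\tp(|J_L|+|\sJ|)\leqslant\kappa\,\tp^{-2}\ ,\qquad
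 |\balpha|+\tp|J_\bL|\leqslant\kappa\,\tp^{-1}\tm^{-1-\delta}\ .
\end{equation}
Then for $j=0,1$ and every smooth section $\psi$, uniformly in $T$ and $R$:
\begin{equation}\label{lin_est}
 \sup_\cD\frac{|\psi|}{W_j}\ \lesssim\ \lp{\psi[0]}{j}
 +\sup_\cD\frac{|\cBox\psi|}{\tp^jN}
 +(\kappa+\kappa^2)\sup_\cD\frac{|\psi|}{W_j}\ .
\end{equation}
\end{prop}

The case $A=0$, $\kappa=0$ is an estimate for $\Box$. The proof uses three
lemmas. For $p=(t,x)$, denote the spherical mean and the retarded integral
by:
\[
 \Av f(p)=\frac1{4\pi}\int_{\mathbb{S}^2}f(x+t\omega)\,d\omega\ ,\qquad
 \cI h(p)=\frac1{4\pi}\int_0^t\!\!\int_{\mathbb{S}^2}
 h(t-\lambda,x+\lambda\omega)\,\lambda\,d\omega\,d\lambda\ .
\]
A point of the backward cone from $p$ has the form $p'=p-\lambda\ell$, with
$\ell=(1,-\omega)$. Complete $\omega$ to an orthonormal basis
$\{\omega,e_1',e_2'\}$ of $\RR$, and set:
\[
 V_p(p')=\int_{[p',p]}|J(\ell)|\ +\ \sum_{B=1,2}\Big(\int_{[p',p]}|F(\ell,e_B')|\Big)^2\ ,
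\]
where the null segment $[p',p]$ is parametrized by time. The first lemma is
a form of the Eardley--Moncrief representation \cite{EM}; see also \cite{KR}.

\begin{lem}[Covariant Kirchhoff inequality]
For any smooth connection and section on $\cD$, and any $p=(t,x)\in\cD$:
\begin{equation}\label{kirch}
 |\psi(p)|\leqslant\Av|\psi(0)|\,(p)+2t\Av|D\psi(0)|\,(p)
 +\cI\big(|\cBox\psi|+V_p|\psi|\big)(p)\ .
\end{equation}
\end{lem}

\begin{proof}[Proof of \eqref{kirch}]
Both sides are gauge invariant. By the Poincar\'e lemma on the convex set
$\cD$, we may use the gauge:
\begin{equation}\label{cron}
 A_\nu(p+z)=\int_0^1\theta\,z^\mu F_{\mu\nu}(p+\theta z)\,d\theta\ .
\end{equation}
In this gauge:
\begin{equation}\label{cron2}
 z^\nu A_\nu(p+z)=0\ ,\qquad
 \partial^\nu A_\nu(p+z)=\int_0^1\theta^2z^\mu J_\mu(p+\theta z)\,d\theta\ .
\end{equation}
Write the operator as:
\begin{equation}\label{div_form}
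 \Box\psi+2i\,\partial^\mu(A_\mu\psi)=\cBox\psi+V\psi\ ,\qquad
 V=i\,\partial^\mu A_\mu+A^\mu A_\mu\ .
\end{equation}
On the backward cone $z=-\lambda\ell$. Thus $A(\ell)=0$ there, and so
$A^\mu A_\mu=A(e_1')^2+A(e_2')^2$. Now \eqref{cron}--\eqref{cron2} show that
$|V|\leqslant V_p$ on the cone.

Use polar coordinates $(t',x+\lambda\omega)$, so that
$\ell=\partial_{t'}-\partial_\lambda$, and let
$\bl=\partial_{t'}+\partial_\lambda$. The gauge condition reads
$\lambda A(\partial_\lambda)=(t-t')A_0$. If $\equiv$ denotes equality up to a
divergence on $\mathbb{S}^2$, then
$\lambda\Box\psi\equiv-\ell\,\bl(\lambda\psi)$ and:
\begin{align*}
 \lambda\,\partial^\mu(A_\mu\psi)
 &\equiv-\partial_{t'}(\lambda A_0\psi)
  +\lambda^{-1}\partial_\lambda\big(\lambda^2A(\partial_\lambda)\psi\big)\\
 &=-\partial_{t'}(\lambda A_0\psi)+\frac{t-t'}{\lambda}\,\partial_\lambda(\lambda A_0\psi)\ .
\end{align*}
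On the cone $\lambda=t-t'$ the last line is $-\ell(\lambda A_0\psi)$.
Moreover $2A_0=A(\bl)$ on the cone, and $\ell$ is tangent to it. Hence
\eqref{div_form} becomes:
\[
 -\ell\big(\psi+\lambda D_\bl\psi\big)\equiv\lambda\,(\cBox\psi+V\psi)\ .
\]
Along the generators of the cone $-\ell=d/d\lambda$. Integrating in $\omega$
and over $0\leqslant\lambda\leqslant t$, we find:
\[
 \psi(p)=\Av\big(\psi(0)+tD_\bl\psi(0)\big)(p)-\cI(\cBox\psi+V\psi)(p)\ ,
\]
which implies \eqref{kirch}.
\end{proof}

\begin{lem}[Decay of the potential]
If \eqref{conn_hyp} holds, then for all $p\in\cD$ and all $p'\in\cD$ on the
backward cone from $p$:
\begin{equation}\label{V_est}
 V_p(p')\lesssim(\kappa+\kappa^2)\,\tp^{-2}(p')\ .
\end{equation}
\end{lem}

\begin{proof}[Proof of estimate \eqref{V_est}]
The segment $[p',p]$ meets the axis $r=0$ at most once. At any other point
of it, let $\hat x$ be the radial unit vector, and let $e'$ be $e_1'$ or
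$e_2'$. Since $e_A\perp\hat x$ and $e'\perp\omega$, we have:
\[
 \ell(u)=1+\omega\cdot\hat x=\tfrac12|\hat x+\omega|^2\ ,\qquad
 |\ell^A|\leqslant|\hat x+\omega|\ ,\qquad |e'(u)|\leqslant|\hat x+\omega|\ .
\]
By \eqref{frame}, the coefficient of $\balpha_A$ in $F(\ell,e')$ is
$\frac12\big(\ell(u)\,e'^A-e'(u)\,\ell^A\big)$, which is therefore at most
$\frac32\ell(u)$ in size. The coefficient of $J_\bL$ in $J(\ell)$ is
$\frac12\ell(u)$. All other coefficients are bounded, so:
\[
 |F(\ell,e')|+\tp|J(\ell)|\lesssim
 \kappa\big(\tp^{-2}+\tp^{-1}\tm^{-1-\delta}\,\ell(u)\big)\ .
\]
Both $u$ and $v$ are non-decreasing along $\ell$. With $\tau=\tp(p')$, it
follows that $\tp\geqslant\max\{\tau,\theta\}$ at the point $p'+\theta\ell$.
Consequently:
\[
 \int_{[p',p]}\big(|F(\ell,e')|+\tau|J(\ell)|\big)\lesssim
 \kappa\int_0^\infty\frac{d\theta}{\max\{\tau,\theta\}^2}
 +\frac\kappa\tau\int_{\mathbb{R}}\frac{du}{\jb{u}^{1+\delta}}\lesssim\frac\kappa\tau\ .\qedhere
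\]
\end{proof}

The last lemma is a computation of the kind found in \cite{J,A}.

\begin{lem}[Integrals of the weights]
For $j=0,1$:
\begin{equation}\label{weights}
 \Av\big(\jb{x}^{2j-2-2\delta}\big)\lesssim W_j^2\ ,\qquad
 \cI(\tp^jN)\lesssim W_j\ .
\end{equation}
\end{lem}

\begin{proof}[Proof of the estimates \eqref{weights}]
By continuity we may assume $0<t,r$. Let $\Lambda(a)$ be the average of
$\jb{\lambda}^{-a}$ over $|u|\leqslant\lambda\leqslant v$. Then:
\[
 \Lambda(a)\lesssim\tp^{-a}\quad(a<1)\ ,\qquad
 \Lambda(a)\lesssim\tp^{-1}\tm^{1-a}\quad(1<a)\ .
\]
Indeed, if $\tp\leqslant2\tm$ the integrand is comparable to $\tp^{-a}$.
Otherwise $v-|u|\geqslant\tp-\tm\geqslant\frac12\tp$, and one integrates.

For radial $f$ one has the classical formula
$\Av f=\frac1{2rt}\int_{|u|}^v\lambda f(\lambda)\,d\lambda$. Here
$4rt\geqslant v(v-|u|)$ and $\lambda/v\leqslant\jb{\lambda}/\tp$. Hence
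$\Av(\jb{x}^{-1-a})\leqslant2\tp^{-1}\Lambda(a)$, and the choice
$a=1+2\delta-2j$ gives the first estimate.

For $h$ radial in space, the same formula gives:
\[
 \cI h=\frac1{2r}\int_0^t\int_{|r-t+t'|}^{r+t-t'}r'\,h(t',r')\,dr'\,dt'\ .
\]
On this domain $u'=t'-r'$ and $v'=t'+r'$ satisfy
$|u|\leqslant v'\leqslant v$ and $|u'|,r'\leqslant v'$. Because
$0<\delta<1$:
\[
 \int_{-v'}^{v'}\jb{v'}N\,du'=\int_{-v'}^{v'}
 \big(\jb{v'}^{-2}\jb{u'}^{-\delta}+\jb{v'}^{-1-\delta}\jb{u'}^{-1-\delta}\big)\,du'
 \lesssim\jb{v'}^{-1-\delta}\ .
\]
Since $v-|u|\leqslant2r$, we obtain
$\cI(\tp^jN)\lesssim\Lambda(1+\delta-j)\lesssim W_j$.
\end{proof}

\begin{proof}[Proof of estimate \eqref{lin_est}]
We bound the three terms in \eqref{kirch}. The Sobolev and trace
inequalities \eqref{sob}--\eqref{trace} of the Appendix give:
\[
 \jb{x}^{1+\delta-j}|\psi(0)|\lesssim\lp{\psi[0]}{j}\ ,\qquad
 t^2\Av\big(\jb{x}^{2+2\delta-2j}|D\psi(0)|^2\big)\lesssim\lp{\psi[0]}{j}^2\ .
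\]
By Cauchy--Schwarz and the first estimate in \eqref{weights}, both data
terms are then $\lesssim W_j\lp{\psi[0]}{j}$. For the third term use
\eqref{V_est}, the inequality $\tp^{-2}W_j\leqslant\tp^jN$, and the second
estimate in \eqref{weights}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Abstract Notation and the Peeling Estimates}\label{peel_sect}

Let $(F,\phi)$ be a smooth solution of \eqref{CSF} on $\cD$. As in
\cite{LS}, we remove the charge by setting:
\[
 \oF=\overline\rho\,dt\wedge dr\ ,\qquad \tF=F-\oF\ .
\]
Both forms are closed, and the null components of $\tF$ are $\alpha$,
$\balpha$, $\sigma$ and $\widetilde\rho=\rho-\overline\rho$. Our unknowns are
the Cartesian components of the following two lists:
\begin{align*}
 \Psi_{(0)}&=\big(\tF,\ P[\tF],\ Q[\tF]\ ;\ \phi,\ D\phi,\ D_S\phi,\ S\wedge D\phi\big)\ ,\\
 \Psi_{(1)}&=\big(G[\tF]\ ;\ D_K\phi+2t\phi\big)\ .
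\end{align*}
The bootstrap is on the single quantity:
\[
 M=M(T,R)=|q|+\sup_\cD\frac{|\Psi_{(0)}|}{W_0}+\sup_\cD\frac{|\Psi_{(1)}|}{W_1}\ .
\]

\begin{prop}[Peeling]
On $\cD$ one has:
\begin{equation}\label{peel}
\begin{aligned}
 |\alpha|+\tp^{-1}|D_L(v\phi)|&\lesssim M\tp^{-2-\delta}\ ,\\
 |\widetilde\rho|+|\sigma|+|D_L\phi|+|\sD\phi|+\tp^{-1}|\phi|&\lesssim M\tp^{-2}\tm^{-\delta}\ ,\\
 |\balpha|+|D_\bL\phi|&\lesssim M\tp^{-1}\tm^{-1-\delta}\ .
\end{aligned}
\end{equation}
Consequently:
\begin{equation}\label{peel2}
 |\rho|\lesssim M\tp^{-2}\ ,\qquad |J_L|+|\sJ|\lesssim M^2\tp^{-3}\ ,\qquad
 |J_\bL|\lesssim M^2\tp^{-2}\tm^{-1-\delta}\ .
\end{equation}
In particular, if $M\leqslant1$ then \eqref{conn_hyp} holds with
$\kappa\lesssim M$.
\end{prop}

\begin{proof}[Proof of the estimates \eqref{peel}--\eqref{peel2}]
We have $\tp\leqslant1+v$ and $\tm\leqslant1+|u|$. The formulas
\eqref{F_comp} for $\tF$, together with \eqref{phi_comp}, therefore give:
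\begin{gather*}
 \tp\big(|\widetilde\rho|+|\sigma|+|D_L\phi|+|\sD\phi|\big)+\tm|D_\bL\phi|+|\phi|
 \lesssim|\Psi_{(0)}|\ ,\\
 \tp^2|\alpha|+\tp|D_L(v\phi)|\lesssim|\Psi_{(1)}|+\tm|\Psi_{(0)}|\ ,\qquad
 \tm|\balpha|\lesssim|\Psi_{(0)}|+\tp|\alpha|\ .
\end{gather*}
Now \eqref{peel} follows from $\tm W_0\leqslant W_1\leqslant\tp W_0$. For
\eqref{peel2}, use $|\overline\rho|\lesssim|q|\tp^{-2}$ and
$|J(X)|\leqslant|\phi||D_X\phi|$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Differentiating the Field Equations: Error Estimates and Initial Data Bounds}
\label{err_sect}

In this section we prove the following a-priori estimate.

\begin{thm}[Bootstrapping form of Theorem \ref{main_th}]\label{boot_th}
There is a constant $1\leqslant C$, depending only on $\delta$, with the
following property. For a smooth solution on $\cD(T,R)$ arising from smooth
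admissible data with $\eps\leqslant1$, one has $M(0,R)\leqslant C\eps$, and:
\begin{equation}\label{boot}
 M\leqslant1\quad\Longrightarrow\quad M\leqslant C(\eps+M^2)\ .
\end{equation}
\end{thm}

We will apply \eqref{lin_est} to each entry of $\Psi_{(j)}$, so we need
bounds on the sources and on the data. In the next two proofs each product
is estimated by inserting \eqref{peel}--\eqref{peel2}. We call the vectors
$L,e_1,e_2$ \emph{tangential}.

\begin{prop}[Error bounds for the curvature]
If $M\leqslant1$, then:
\begin{equation}\label{F_err}
 \tm|\Box\tF|+|\Box P[\tF]|+|\Box Q[\tF]|+\tp^{-1}|\Box G[\tF]|
 \lesssim(|q|+M^2)N\ .
\end{equation}
\end{prop}

\begin{proof}[Proof of estimate \eqref{F_err}]
By \eqref{PQG}, the last term on the left is controlled by the first two. We
estimate the first three for $F$ and for $\oF$ separately.

A two-form has no $\bL\bL$ component, and
$|F|\lesssim M\tp^{-1}\tm^{-1}$. So \eqref{boxF} gives, for tangential
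$X,X'$:
\[
 |\Box F|\lesssim M^2\tp^{-3}\tm^{-1-2\delta}\ ,\qquad
 |(\Box F)(X,X')|\lesssim M^2\tp^{-4}\tm^{-2\delta}\ .
\]
Thus $\tm|\Box F|\lesssim M^2N$. By \eqref{F_comp}, the factor $v$ in
$\Box Q[F]=Q[\Box F]$ multiplies only tangential components. Hence
$|\Box Q[F]|\lesssim M^2N$ too. Next, \eqref{PQG} and \eqref{boxF} give:
\[
 \Box P[F]=-2\Im\big((D_S\phi+\phi)\,\overline{D\phi}\big)+|\phi|^2P[F]\ .
\]
Here $|P[F]|\lesssim M\tp^{-1}$. So the cubic term, and the tangential
components of the quadratic term, are
$\lesssim M^2\tp^{-3}\tm^{-2\delta}$. For the $\bL$ component we write
$2(D_S\phi+\phi)=D_L(v\phi)+uD_\bL\phi$. Since $u|D_\bL\phi|^2$ is real, what
remains is:
\[
 \big|\Im\big(D_L(v\phi)\,\overline{D_\bL\phi}\big)\big|
 \lesssim M^2\tp^{-2-\delta}\tm^{-1-\delta}\leqslant M^2N\ .
\]

As for the charge, $Q[\oF]=0$. Each Cartesian component of $\oF$ or $P[\oF]$
is zero or equals $\pm\frac q{4\pi}\chi(r-t)f$, where $f$ is one of
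$x_m/r^3$, $1/r$, $tx_m/r^3$. These solve $\Box f=0$ for $0<r$, so:
\[
 \Box\big(\chi(r-t)f\big)=\frac2r\,\chi'(r-t)\,L(rf)\ .
\]
In the three cases $L(rf)$ equals $-x_m/r^3$, $0$, $-ux_m/r^3$. On the support
of $\chi'$ we have $\tm\sim1$ and $r\sim\tp$. Hence
$\tm|\Box\oF|+|\Box P[\oF]|\lesssim|q|N$.
\end{proof}

\begin{prop}[Error bounds for the complex scalar field]
If $M\leqslant1$, then:
\begin{equation}\label{phi_err}
 |\cBox D\phi|+|\cBox D_S\phi|+|\cBox(S\wedge D\phi)|
 +\tp^{-1}|\cBox(D_K\phi+2t\phi)|\lesssim M^2N\ .
\end{equation}
\end{prop}

\begin{proof}[Proof of estimate \eqref{phi_err}]
Expanding \eqref{boxD} by means of \eqref{frame}, we have:
\begin{align*}
 Y_L&=-2i\rho\,D_L\phi-2i\alpha_AD_A\phi-iJ_L\phi\ ,\\
 Y_\bL&=2i\rho\,D_\bL\phi-2i\balpha_AD_A\phi-iJ_\bL\phi\ ,\\
 Y_A+i\balpha_AD_L\phi&=-i\alpha_AD_\bL\phi+2iF_{BA}D_B\phi-iJ_A\phi\ .
\end{align*}
Therefore:
\[
 \tp|Y_L|+\tm|Y_\bL|+\tp|Y_A+i\balpha_AD_L\phi|
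 +\tm|\balpha||D_L\phi|+(|\alpha|+|\rho|+|\sigma|)|\phi|\lesssim M^2N\ .
\]
Indeed, $\tp|\alpha||D_\bL\phi|\lesssim M^2\tp^{-2-\delta}\tm^{-1-\delta}$, and
every other product is $\lesssim M^2\tp^{-3}\tm^{-\delta}$. In particular
$\tm|Y|\lesssim M^2N$. These bounds dispose of \eqref{boxD}, \eqref{boxS} and
\eqref{boxK}. They also control the $L\bL$, $LA$ and $AB$ components of
\eqref{boxO}, which are:
\[
 vY_L-uY_\bL-4i\rho\phi\ ,\qquad -uY_A+2i\alpha_A\phi\ ,\qquad 2iF_{AB}\phi\ .
\]
The remaining $\bL A$ component is:
\begin{equation}\label{Shu_canc}
 -vY_A+2i\balpha_A\phi=-v\,(Y_A+i\balpha_AD_L\phi)+i\balpha_A\,D_L(v\phi)\ .
\end{equation}
The first term on the right was estimated above, and the second is
$\lesssim M^2\tp^{-2-\delta}\tm^{-1-\delta}$.
\end{proof}

The field equations express the Cauchy data of $\Psi_{(j)}$, on all of $\RR$,
in terms of the initial data set.

\begin{prop}[Initial data bounds]
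For smooth admissible data with $\eps\leqslant1$:
\begin{equation}\label{data_est}
 |q|+\lp{\Psi_{(0)}[0]}{0}+\lp{\Psi_{(1)}[0]}{1}\lesssim\eps\ .
\end{equation}
\end{prop}

\begin{proof}[Proof of estimate \eqref{data_est}]
Each entry of $\Psi_{(j)}$ is a linear combination of the components of
$\tF$ and $D\phi$, with polynomial coefficients of degree at most $j+1$, and
of $\phi$, with a coefficient of degree at most $j$. Multiplication by a
polynomial of degree $d$ maps $H^{k,a}$ to $H^{k,a-d}$. It is therefore enough
to prove that at $t=0$:
\begin{equation}\label{data_red}
 |q|+\lp{\phi}{H^{2,s_0-1}}+\lp{(\tF,D\phi)}{H^{2,s_0}}
 +\lp{(\partial_t\tF,D_tD\phi)}{H^{1,s_0+1}}\lesssim\eps\ .
\end{equation}
The bound on $D\phi$ is part of \eqref{small}, and the bound on $\phi$ then
follows from \eqref{hardy}. By \eqref{sob}, we have
$|\phi|+\jb{x}|D\phi|\lesssim\eps\jb{x}^{-1-\delta}$. In particular
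multiplication by $\phi_0$ maps $H^{1,s_0}$ to $H^{1,s_0+1}$ with norm
$O(\eps)$. Fixing $\delta<\delta'<\min\{1,2\delta\}$, we obtain:
\[
 \lp{J}{H^{1,s_0+1}}\lesssim\eps^2\ ,\qquad
 |J_0|\lesssim\eps^2\jb{x}^{-3-\delta'}\ ,\qquad |q|\lesssim\eps^2\ .
\]

Let $\overline E=\overline\rho\,x/r$. The magnetic part of $\tF$ is $H$, and
its electric part is $\widetilde E=E^{df}+Z$, where $Z=E^{cf}-\overline E$.
For $2\leqslant r$:
\[
 Z(x)=\frac1{4\pi}\int_{\RR}\Big(\frac{x-y}{|x-y|^3}-\frac x{|x|^3}\Big)J_0(y)\,dy\ .
\]
The kernel is $O(|y|r^{-3})$ if $|y|\leqslant r/2$, and at most
$|x-y|^{-2}+r^{-2}$ otherwise. Each region contributes
$O(\eps^2r^{-2-\delta'})$. For $r\leqslant2$ both $E^{cf}$ and $\overline E$ are
$O(\eps^2)$. Since $\delta<\delta'$, this shows
$\lp{Z}{H^{0,s_0}}\lesssim\eps^2$. Also $Z$ is curl free, so
$\Delta Z=\nabla J_0-\nabla\Div\overline E$, and $\Div\overline E$ is $q$ times
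a fixed test function. Thus \eqref{ell} gives
$\lp{Z}{H^{2,s_0}}\lesssim\eps^2$, which proves the bound on $\tF$.

Finally, the time derivatives are:
\begin{align*}
 \partial_t\widetilde E&=\curl H+(J_m)-\partial_t\overline E\ ,
 &\partial_tH&=-\curl E^{df}\ ,\\
 D_tD_m\phi&=\uD_m\dot\phi_0+i(\widetilde E_m+\overline E_m)\phi_0\ ,
 &D_tD_t\phi&=\uD^m\uD_m\phi_0\ .
\end{align*}
Here $\partial_t\overline E$ is $q$ times a fixed test function, and
$|\nabla^I\overline E|\lesssim|q|\jb{x}^{-2-|I|}$. By the bounds already
proved, every term is $O(\eps)$ in $H^{1,s_0+1}$. This completes the proof of
\eqref{data_red}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boot_th}]
At $t=0$ we have $W_j=\jb{x}^{j-1-\delta}$, so \eqref{sob} and
\eqref{data_est} give $M(0,R)\lesssim\eps$. Now let $M\leqslant1$. Apply
\eqref{lin_est} to every entry of $\Psi_{(j)}$, using the flat connection for
those built from $\tF$, and the connection $D$, with $\kappa\lesssim M$, for
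those built from $\phi$. By \eqref{F_err}, \eqref{phi_err}, \eqref{data_est}
and $\cBox\phi=0$, the result is
$M\lesssim\eps+|q|+M^2\lesssim\eps+M^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Closing the Bootstrap: Global Existence}\label{exist_sect}

To construct the solution we use the temporal gauge $A_0=0$. Treating
$\eta=D\phi$ as a new unknown, we obtain a first order system for
$U=(A,\phi,\eta,E,H)$:
\begin{equation}\label{sym}
\begin{aligned}
 \partial_tA_m&=E_m\ ,&\partial_t\phi&=\eta_0\ ,\\
 \partial_t\eta_0&=D^m\eta_m\ ,&\partial_t\eta_m&=D_m\eta_0+iE_m\phi\ ,\\
 \partial_tH&=-\curl E\ ,\qquad&\partial_tE_m&=(\curl H)_m+\Im(\phi\,\overline{\eta_m})\ .
\end{aligned}
\end{equation}
Under \eqref{sym} the quantities $\eta_m-D_m\phi$ and $H+\curl A$ are
constant in time. When they vanish, $\Div E-\Im(\phi\,\overline{\eta_0})$ is
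constant as well. So for admissible data, \eqref{sym} is equivalent to
\eqref{CSF} in this gauge.

The system \eqref{sym} is symmetric hyperbolic, with constant coefficients,
propagation speed one and a polynomial nonlinearity. We use two standard
facts about such systems (see \cite[Chapter 2]{Ma} or \cite[Chapter 6]{R}).
\begin{enumerate}
\item[(i)] For smooth data and $0<R$ there are $T_*\in(0,R]$ and a solution
which is smooth on $\cD(T,R)$ for all $T<T_*$. If $T_*<R$, then
$\sup_{\cD(T,R)}|U|\to\infty$ as $T\to T_*$.
\item[(ii)] Two solutions of class $C_tH^2$ on $\cD(T,R)$ satisfy:
\[
 \sup_{t\leqslant T}\lp{(U-U')(t)}{H^2(r\leqslant R-t)}
 \leqslant C'\lp{(U-U')(0)}{H^2(r\leqslant R)}\ ,
\]
where $C'$ depends only on $T$, $R$, the $L^\infty$ norms of $U,U'$, and the
$H^2$ norms of their data.
\end{enumerate}
By (ii), once the initial gauge is fixed, there is at most one solution with
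$A_0=0$ and $U\in C_tH^2_{loc}$. This is the uniqueness asserted in Theorem
\ref{main_th}.

\begin{proof}[Proof of Theorem \ref{main_th}]
Let $\mathcal{E}=(8C^2)^{-1}$, with $C$ as in Theorem \ref{boot_th}. We may
assume $0<\eps$, and by time reflection we need only consider
$0\leqslant t$.

\smallskip\noindent\emph{Smooth data.}
Here we allow $\eps<2\mathcal{E}$. Fix $R$. The function $M(T,R)$ is
continuous in $T<T_*$, and $M(0,R)\leqslant C\eps$. By \eqref{boot} it never
takes the value $2C\eps$. Hence $M<2C\eps$ for all $T<T_*$. This bounds
$\phi,\eta,E,H$, and then also $A$, since $\partial_tA=E$. By (i), $T_*=R$.
As $R$ is arbitrary, the solution is global, and \eqref{peel} holds
everywhere with $M\lesssim\eps$.

This gives \eqref{decay} except for the term $\widetilde D_L\phi$. If $2r<t$,
then $\tm\sim\tp$ and the bound on $D_L\phi$ suffices. If $1<t<2r$, then
$r\sim v\sim\tp$, and:
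\[
 \Big|\frac1rD_L(r\phi)\Big|=\Big|\frac1vD_L(v\phi)+\frac u{rv}\,\phi\Big|
 \lesssim\eps\big(\tp^{-2-\delta}+\tp^{-3}\tm^{1-\delta}\big)
 \lesssim\eps\,\tp^{-2-\delta}\ .
\]

\smallskip\noindent\emph{General data.}
Choose the initial gauge $\uA=\curl\Delta^{-1}H$. Then $\uA$ and $\phi_0$
lie in $H^3_{loc}$, and $\dot\phi_0$ lies in $H^2_{loc}$. On any bounded
shell, the quantities $H$, $\uD\phi_0$, $\dot\phi_0$, $J_0$ and their first
two (covariant) derivatives depend continuously in $L^2$ on the triple
$(\uA,\phi_0,\dot\phi_0)\in H^3\times H^3\times H^2$.

Split this triple by a locally finite partition of unity subordinate to
shells, and mollify each piece at its own scale. The error on each shell can
be made as small as we please, independently of the others. We thus get
smooth triples $(\uA^n,\phi_0^n,\dot\phi_0^n)$ which converge locally in
$H^3\times H^3\times H^2$, such that $\phi_0^n$ vanishes at infinity, the last
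three norms in \eqref{small} converge, and $J_0^n\to J_0$ in $L^1\cap H^1$.
Let $E^n$ be the sum of $\nabla\Delta^{-1}J_0^n$ and an ordinary
mollification of $E^{df}$ at scale $1/n$. The resulting data are smooth and
admissible, with $\eps^n\to\eps$, $q^n\to q$, and $U^n(0)\to U(0)$ in
$H^2_{loc}$.

By the first part, for large $n$ the solutions $U^n$ are global and are
bounded on compact sets uniformly in $n$. By (ii) they converge in
$C_tH^2_{loc}$, and so locally uniformly. The limit is a global solution
with the given data, and it inherits \eqref{decay}. Remark
\ref{reduction_rem} then gives \eqref{LS_decay}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix}

We record the standard inequalities that were used on the initial slice.
Their constants do not depend on the connection, which enters only through
Kato's inequality $|\nabla|f||\leqslant|\uD f|$.

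\begin{lem}[Weighted estimates on $\RR$]
Let $a\in\mathbb{R}$. For sections or tensors $f$, and uniformly over all
round spheres $\Sigma\subset\RR$:
\begin{align}
 \sup_x\ \jb{x}^{a+\frac32}|f|&\lesssim\lp{f}{H^{2,a}}\ ,\label{sob}\\
 \int_\Sigma\jb{x}^{2a+1}|f|^2\,d\Sigma&\lesssim\lp{f}{H^{1,a}}^2\ .\label{trace}
\end{align}
If $0\leqslant a$ and $f$ vanishes at infinity, then:
\begin{equation}\label{hardy}
 \lp{f}{H^{0,a-1}}\lesssim\lp{\uD f}{H^{0,a}}\ .
\end{equation}
For ordinary tensors:
\begin{equation}\label{ell}
 \lp{f}{H^{2,a}}\lesssim\lp{f}{H^{0,a}}+\lp{\Delta f}{H^{0,a+2}}\ .
\end{equation}
The implicit constants depend only on $a$.
\end{lem}

\begin{proof}[Proof of the estimates \eqref{sob}--\eqref{ell}]
On a unit ball, apply $H^1\subset L^6$ to $|f|$ and $|\uD f|$, and then
$W^{1,6}\subset L^\infty$ to $|f|$. Rescaling to the ball of radius
$\frac12\jb{x}$ about $x$ gives \eqref{sob}.

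For \eqref{trace}, let $h=\jb{x}^{2a+1}|f|^2$. Both $\jb{x}^{-1}h$ and
$\nabla h$ have $L^1$ norm $\lesssim\lp{f}{H^{1,a}}^2$. Let $\Sigma$ have
center $y$ and radius $t$. The first bound shows that
$\int_{\mathbb{S}^2}h(y+\lambda\omega)\,d\omega\to0$ along some sequence
$\lambda\to\infty$. Therefore:
\[
 t^2\int_{\mathbb{S}^2}h(y+t\omega)\,d\omega\leqslant
 \int_t^\infty\!\!\int_{\mathbb{S}^2}|\nabla h|(y+\lambda\omega)\,\lambda^2\,d\omega\,d\lambda
 \leqslant\lp{\nabla h}{L^1}\ .
\]

For \eqref{hardy}, start from
$|f(x)|\leqslant r\int_1^\infty|\uD f|(\lambda x)\,d\lambda$. Minkowski's
inequality gives:
\[
 \lp{r^{b-1}f}{L^2}\leqslant\lp{r^b\uD f}{L^2}\int_1^\infty\lambda^{-b-\frac32}\,d\lambda\ ,
\]
and we add the cases $b=0$ and $b=a$.

Finally, \eqref{ell} is the interior $H^2$ estimate for $\Delta$, applied on
the unit ball and, after rescaling, on each dyadic shell, and then summed.
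\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{ABJ} L. Andersson, T. B\"ackdahl, J. Joudioux,
\emph{Hertz potentials and asymptotic properties of massless fields.}
Comm. Math. Phys. 331 (2014); arXiv:1303.4377.

\bibitem{A} F. Asakura,
\emph{Existence of a global solution to a semi-linear wave equation with
slowly decreasing initial data in three space dimensions.}
Comm. Partial Differential Equations 11 (1986), 1459--1487.

\bibitem{BMS} L. Bieri, S. Miao, S. Shahshahani,
\emph{Asymptotic properties of solutions of the Maxwell Klein Gordon
equation with small data.} Comm. Anal. Geom. 25 (2017); arXiv:1408.2550.

\bibitem{CKL} T. Candy, C. Kauffman, H. Lindblad,
\emph{Asymptotic behavior of the Maxwell--Klein--Gordon system.}
Comm. Math. Phys. 367 (2019); arXiv:1803.11086.

\bibitem{C} C. Cronstr\"om,
\emph{A simple and complete Lorentz-covariant gauge condition.}
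Phys. Lett. B 90 (1980), 267--269.

\bibitem{EM} D. Eardley, V. Moncrief,
\emph{The global existence of Yang--Mills--Higgs fields in 4-dimensional
Minkowski space, I and II.} Comm. Math. Phys. 83 (1982), 171--191 and 193--212.

\bibitem{J} F. John,
\emph{Blow-up of solutions of nonlinear wave equations in three space
dimensions.} Manuscripta Math. 28 (1979), 235--268.

\bibitem{KM} S. Klainerman, M. Machedon,
\emph{On the Maxwell--Klein--Gordon equation with finite energy.}
Duke Math. J. 74 (1994), 19--44.

\bibitem{KR} S. Klainerman, I. Rodnianski,
\emph{A Kirchoff--Sobolev parametrix for the wave equation and applications.}
J. Hyperbolic Differ. Equ. 4 (2007); arXiv:math/0603009.

\bibitem{LS} H. Lindblad, J. Sterbenz,
\emph{Global stability for charged-scalar fields on Minkowski space.}
Int. Math. Res. Pap. (2006); arXiv:math/0410499. Numbering refers to the
arXiv version.

\bibitem{Ma} A. Majda,
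\emph{Compressible fluid flow and systems of conservation laws in several
space variables.} Springer, 1984.

\bibitem{PR} R. Penrose, W. Rindler,
\emph{Spinors and space-time, Vol. 2.} Cambridge University Press, 1986.

\bibitem{R} J. Rauch,
\emph{Hyperbolic partial differential equations and geometric optics.}
Graduate Studies in Mathematics 133, Amer. Math. Soc., 2012.

\bibitem{Shu} W.-T. Shu,
\emph{Global existence of Maxwell--Higgs fields.}
In: Nonlinear hyperbolic equations and field theory, Pitman Res. Notes Math.
Ser. 253 (1992), 214--227.

\bibitem{WYY} D. Wei, S. Yang, P. Yu,
\emph{On the global dynamics of Yang--Mills--Higgs equations.} arXiv:2203.12143.

\bibitem{Y} S. Yang,
\emph{Decay of solutions of Maxwell--Klein--Gordon equations with arbitrary
Maxwell field.} Anal. PDE 9 (2016); arXiv:1511.00251.

\bibitem{YY} S. Yang, P. Yu,
\emph{On global dynamics of the Maxwell--Klein--Gordon equations.}
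Camb. J. Math. 7 (2019); arXiv:1804.00078.

\end{thebibliography}

\end{document}
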